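\documentclass[aps,amsmath,amssymb]{revtex4}
\begin{document}
\title{Berman's law in cosmological self-creation theory: a classification of the Bianchi solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Bianchi solutions of self-creation theory have a constant deceleration parameter (Berman's law), with no ansatz on the scalar field or the shear. The theory has the Brans-Dicke equations for the metric and a free coupling $\lambda$ in the scalar equation. Let $\omega>0$, $0<\lambda<1$, and let the fluid have any barotropic index $-1\le\gamma\le1$. We prove that every orthogonal class A solution that obeys Berman's law on some time interval is a scaling solution; this includes types VIII and IX. In non-exceptional class B, under one more inequality on $\lambda$, the same holds with exactly one exception. It is a one-parameter family of type VI$_h$, which we give in closed form. In Brans-Dicke theory there is no exception, and the bound $\omega>0$ is sharp.
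\end{abstract}
\maketitle

\section{Introduction}
Brans and Dicke promoted the gravitational constant to a scalar field $\phi$ \cite{BD}, and Barber later relaxed the conservation law of matter so that the fields can create it \cite{Barber}. Ram\'irez and Socorro \cite{RS} studied a version of this self-creation cosmology (SCC) that keeps the Brans-Dicke equations for the metric and leaves the source strength $\lambda$ of $\phi$ free. They imposed Berman's law \cite{Berman},
\begin{equation}\label{berman}
H=\dot A/A=DA^{-n},\qquad D\neq0,
\end{equation}
on the flat FRW metric, and proposed scalar fields for $\gamma=-1,\frac13,1$. With Hern\'andez, they then treated the flat model for every $\gamma$ by the Hamilton-Jacobi method \cite{HRS}. In Brans-Dicke theory the general flat solution goes back to Gurevich, Finkelstein and Ruban \cite{GFR}, and Holden and Wands described the phase plane with curvature \cite{Holden}.

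The law (\ref{berman}) says that the deceleration parameter $q=n-1$ is constant. It is a common starting point for building cosmological models \cite{BG}. Johri and Desikan \cite{JD} assumed that $\phi$ is a power of $A$ and obtained Brans-Dicke models with constant $q$. Self-similar Bianchi models have constant $q$ automatically. They have been catalogued in general relativity \cite{Hsu,WE} and studied in the presence of scalar fields \cite{Billyard,Belinchon}. These works start from an ansatz or a symmetry. Finding \emph{all} solutions with constant $q$ is an overdetermined problem, because the field equations already fix $A(t)$ from the initial data. We know of no earlier solution of it for general Bianchi types, in SCC or in Brans-Dicke theory.

Here we solve this problem for $\omega>0$, in the range stated in the theorem of Section III. It resembles Saari's conjecture, that an $N$-body motion with constant moment of inertia is rigid. From Moeckel's proof for three bodies \cite{Moeckel} we borrow the idea of excluding solutions at infinity of the complexified constraints. In our setting this shows that the geometry depends algebraically on the matter variables and one curvature invariant. At a pole of $\dot\phi/(H\phi)$ the shear must then have real exponents, while the Friedmann equation with $\omega>0$ generically requires imaginary ones.

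Section II reduces the field equations. Section III treats flat slices, revisits the three fluids of \cite{RS}, and states the theorem. Section IV contains two algebraic lemmas. Sections V and VI prove the theorem in classes A and B, and Section VII gives the conclusions.

\section{Self Creation Cosmology for Bianchi metrics}
The field equations are \cite{RS}
\begin{equation}\label{field}
G_{\alpha\beta}=\frac{8\pi}{\phi}T_{\alpha\beta}+\frac{\omega}{\phi^2}\Big(\phi_{,\alpha}\phi_{,\beta}-\frac12g_{\alpha\beta}\phi^{,\mu}\phi_{,\mu}\Big)+\frac1\phi\big(\phi_{;\alpha\beta}-g_{\alpha\beta}\Box\phi\big),\qquad \Box\phi=4\pi\lambda T .
\end{equation}
Put $a_0=3+2\omega$. Brans-Dicke theory is the case $\lambda=2/a_0$. We take a Bianchi metric, a homogeneous $\phi>0$, and a fluid with $\rho\ge0$ and pressure $\gamma\rho$ that moves orthogonally to the homogeneous slices. Now $A$ is the mean scale factor. In vacuum $\gamma$ plays no role, and we set $\gamma=\frac13$.

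Let a prime denote $d/d\tau$, with $\tau=\ln A$, and define
\[
u=\frac{\phi'}{\phi},\qquad \Omega=\frac{8\pi\rho}{3H^2\phi},\qquad \Sigma^2=\frac{\sigma_{ab}\sigma^{ab}}{6H^2},\qquad K=-\frac{{}^3R}{6H^2},\qquad Y=m+u ,
\]
where $m=3-n=2-q$. We also need the constants
\[
\ell=\tfrac32\lambda(1-3\gamma),\qquad \theta=\tfrac32(1-\gamma)-\tfrac12\ell,\qquad \beta=\tfrac14(1-3\gamma)(2-\lambda a_0),\qquad \nu=2q-1-3\gamma .
\]
They satisfy
\begin{equation}\label{param}
2\theta+\ell=3(1-\gamma),\qquad \theta=1+\beta+\tfrac13\omega\ell,\qquad \beta=\tfrac12(1-3\gamma)-\tfrac16a_0\ell .
\end{equation}
In terms of the expansion tensor $k^a{}_b$, the spatial part of (\ref{field}) is
\[
\dot k^a{}_b+(3H+\dot\phi/\phi)\,k^a{}_b+{}^3R^a{}_b=\theta\Omega H^2\delta^a_b .
\]
Its trace, the Friedmann equation and the scalar equation are
\begin{eqnarray}
Y&=&2K+\theta\Omega,\label{trace}\\
\Sigma^2+K+\Omega&=&1+u-\tfrac16\omega u^2,\label{fried}\\
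u'&=&-Yu+\ell\Omega .\label{ueq}
\end{eqnarray}
Its traceless part is the shear equation of general relativity with $2-q$ replaced by $Y$. The momentum constraint and the Jacobi identities are unchanged. So the systems of Wainwright and Hsu \cite{WH} and of Hewitt and Wainwright \cite{HW} apply with this one replacement.

\textbf{Class A} (types I, II, VI$_0$, VII$_0$, VIII, IX). The Hubble-normalized shear eigenvalues $\Sigma_i$ and structure constants $N_i$ obey
\begin{equation}\label{classA}
N_i'=(q+2\Sigma_i)N_i,\qquad \Sigma_i'=-Y\Sigma_i-S_i,\qquad \textstyle\sum_i\Sigma_i=0,\qquad \Sigma^2=\frac16\sum_i\Sigma_i^2 .
\end{equation}
For distinct $i,j,l$, put $\mu_i=\frac12(N_j+N_l-N_i)$. The normalized Ricci eigenvalues are $R_i=2\mu_j\mu_l$, and
\[
S_i=R_i+2K,\qquad 12K=-2\textstyle\sum_iR_i=\sum_iN_i^2-2\sum_{i<j}N_iN_j .
\]
The product $\Pi=N_1N_2N_3$ obeys $\Pi'=3q\Pi$.

\textbf{Non-exceptional class B} (types III, IV, V, VI$_h$, VII$_h$). Here
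\begin{equation}\label{classB}
\begin{aligned}
\Sigma_+'&=-Y\Sigma_+-2\tilde N, & \tilde\Sigma'&=-2Y\tilde\Sigma-4\Sigma_+\tilde A-4\Delta N_+,\\
\tilde A'&=2(q+2\Sigma_+)\tilde A, & \Delta'&=(q+2\Sigma_+-Y)\Delta+2(\tilde\Sigma-\tilde N)N_+,\\
N_+'&=(q+2\Sigma_+)N_++6\Delta,\qquad & \tilde\Sigma\tilde N&=\Delta^2+\Sigma_+^2\tilde A ,
\end{aligned}
\end{equation}
with $3\tilde N=N_+^2-\tilde h\tilde A$, $\Sigma^2=\Sigma_+^2+\tilde\Sigma$ and $K=\tilde A+\tilde N$. The signs are $\tilde A>0$ and $\tilde N,\tilde\Sigma\ge0$. The constant $\tilde h$ is $1/h$, or $0$ in types IV and V. We set $\Pi=0$ in this class. Three consequences of (\ref{classB}) are
\begin{equation}\label{B}
\Delta N_+=B_1:=\tfrac14K'-\tfrac12qK-K\Sigma_+,\qquad
\Delta^2=B_2:=\Sigma^2(K-\tilde A)-K\Sigma_+^2,\qquad
N_+^2=B_3:=3K+(\tilde h-3)\tilde A .
\end{equation}

In both classes the sum $E=\Sigma^2+K$ obeys
\begin{equation}\label{Eeq}
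E'=2qK-2Y\Sigma^2 .
\end{equation}
Differentiating (\ref{fried}) then gives
\begin{equation}\label{Omeq}
\Omega'=[\nu+(\beta-1)u]\,\Omega ,
\end{equation}
which is the law $\rho=M_\gamma A^{-3(1+\gamma)}\phi^\beta$ of \cite{RS}.

Under Berman's law the evolution equations form an autonomous polynomial system. Its solutions are analytic, and (\ref{trace}) and (\ref{fried}) persist on the maximal interval of existence. That interval is $\mathbb R$ whenever $u$, $\Omega$ and $\Sigma^2$ stay bounded. Indeed, the $N_i$ then obey linear equations with bounded coefficients, and the class B variables are bounded by $\Sigma^2$ and $K$. In class B with $\omega>0$ this always happens, by (\ref{fried}).

Unless stated otherwise, we assume from now on that
\begin{equation}\label{range}
\omega>0,\qquad 0<\lambda<1,\qquad -1\le\gamma\le1 .
\end{equation}
Then $\ell=0$ only for $\gamma=\frac13$, where $\beta=0$ and $\theta=1$. Moreover,
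\begin{equation}\label{ineq}
\theta>0,\qquad (\beta-1)\ell<4\theta .
\end{equation}
For $\ell>0$, the first inequality follows from $\ell<\frac32(1-3\gamma)\le3(1-\gamma)$. The second is then trivial if $\beta\le1$. If $\beta>1$, (\ref{param}) gives $\theta>2$ and $(\beta-1)\ell\le(1-\ell/2)\ell\le\frac12$. For $\ell<0$, both follow from $\theta\ge|\ell|/2$ and $\beta>-1$.

We call a solution \emph{scaling} if $u$, $\Omega$ and the variables in (\ref{classA}) or (\ref{classB}) are constant. Models with flat slices are counted as type I. In a scaling solution $\phi\propto A^u$, $\rho\propto\phi H^2$ and $\sigma\propto H$, and for $n\ne0$ the spacetime is self-similar \cite{Hsu}.

\section{FRW in Self Creation theory and the general result}
Suppose that the slices are flat, so that $K=0$ and $\theta\Omega=Y$. Then
\[
(u-\ell/\theta)'=-Y(u-\ell/\theta),\qquad (\Sigma^2)'=-2Y\Sigma^2 .
\]
If $u$ is not constant, it follows that $\Sigma^2=C(u-\ell/\theta)^2$ with $C\ge0$. But (\ref{fried}) gives $\Sigma^2=1+u-\omega u^2/6-(m+u)/\theta$, so $C=-\omega/6<0$. Hence $u$, $\Omega$ and $\Sigma^2$ are constant. Then $Y\Sigma^2=0$, and the $\Sigma_i$ are constant too. Thus \emph{every Berman solution with flat slices is scaling}.

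For flat FRW with $\rho>0$, equations (\ref{ueq}) and (\ref{Omeq}) leave only
\[
u=\frac\ell\theta,\qquad n=\frac32(1+\gamma)+\frac{(1-\beta)\ell}{2\theta},\qquad \Omega=1+u-\frac{\omega u^2}6 .
\]

\textbf{Case I.} Inflation ($\gamma=-1$). Here $u=2\lambda/(1-\lambda)$ and $n=\lambda(\lambda a_0-1)/(1-\lambda)$. The choice $\beta=1$ made in \cite{RS} forces $n=0$.

\textbf{Case II.} Radiation ($\gamma=\frac13$). Here $\phi$ is constant and $n=2$.

\textbf{Case III.} Stiff matter ($\gamma=1$). Here $u=-2$ and $\Omega=-a_0/3<0$, so there is no solution.

The scalar fields given in \cite{RS} for $0<n<1$ were derived from the sum of two Einstein equations. The cases above show that, in the range (\ref{range}), they do not solve the full system with $\rho>0$.

The condition $\omega>0$ cannot be dropped. For any $\omega\le0$ and any $\lambda$, radiation admits the type I solution
\begin{equation}\label{sharp}
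A\propto t^{1/2},\qquad \phi=1+1/A,\qquad \Omega=1+u,\qquad \Sigma_i\propto u,\qquad \Sigma^2=-\omega u^2/6 ,
\end{equation}
which is not scaling. With curvature the result is as follows.

\medskip\noindent\textbf{Theorem.} {\it Assume (\ref{range}), and let an orthogonal Bianchi solution of (\ref{field}) obey Berman's law on some open interval of time.

(a) If it is of class A, it is a scaling solution.

(b) Suppose that it is of non-exceptional class B and that
\begin{equation}\label{condB}
|1-3\gamma|\,(\lambda a_0-2)<4 .
\end{equation}
Then either it is a scaling solution, or $0<m<26/129$,
\begin{equation}\label{excpar}
\gamma=1-\frac{25m}{39},\qquad \omega=\frac{48-181m}{104m},\qquad \lambda=\frac{104m}{26-25m},
\end{equation}
and, up to constant rescalings and changes of coordinates, it is the following solution of type VI$_h$ with $h=-169/36$:
\begin{equation}\label{exc}
\begin{aligned}
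ds^2={}&-dt^2+A^{2n}F^2dx_1^2+A^{19m/13}F^{11/2}\big(e^{19mx_1/26}dx_2+Qe^{7mx_1/26}dx_3\big)^2
+A^{7m/13}F^{-15/2}e^{7mx_1/13}dx_3^2,\\
\phi={}&F^{13},\qquad 8\pi\rho=\frac{3m}{13}A^{-3(1+\gamma)}F^{11}.
\end{aligned}
\end{equation}
Here $A^n=nt$, $F=1+A^{-m/13}$ and $Q=\sqrt{(338-181m)/(12m)}\;A^{-6m/13}F^{-6}$. Conversely, (\ref{exc}) is a non-scaling solution for each such $m$.}

\medskip
Brans-Dicke theory with $\omega>0$ satisfies (\ref{range}) and (\ref{condB}). It has $\beta=0$, whereas (\ref{excpar}) gives $\beta=11/13$. This proves the following.

\medskip\noindent\textbf{Corollary.} {\it In Brans-Dicke theory with $\omega>0$, in vacuum or with any fluid $-1\le\gamma\le1$, every orthogonal, non-exceptional Bianchi solution with constant $q$ is scaling. By (\ref{sharp}), this fails for every $-\frac32<\omega\le0$.}

\section{Algebraic structure of the Berman solutions}
Fix a Berman solution. Let $\mathcal F$ be the field generated over $\mathbb C$ by its variables, regarded as analytic functions of $\tau$. In class B we include $\tilde A^{1/2}$ among them. Let $\mathcal K=\mathbb C(u,\Omega,\Pi)$. Both fields are closed under differentiation. By (\ref{trace}) and (\ref{fried}), $Y$, $K$ and $\Sigma^2$ lie in $\mathcal K$. This is where Berman's law enters.

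Let $v$ be a valuation of $\mathcal F$ that is trivial on $\mathbb C$. We write $f=O(g)$, $f=o(g)$ or $f\asymp g$ when $v(f)\ge v(g)$, $v(f)>v(g)$ or $v(f)=v(g)$. ``Bounded'' means $O(1)$. Also, $f\approx g$ means $f-g=o(g)$, and $f\to c$ means $f-c=o(1)$. We use three standard facts:
\begin{itemize}
\item An element that is transcendental over a subfield is unbounded for some valuation that is trivial on that subfield.
\item A derivation extends uniquely to an algebraic extension.
\item Generalized power series over $\mathbb C$, with exponents in a divisible ordered group, form an algebraically closed field \cite{MacLane}.
\end{itemize}

\medskip\noindent\textbf{Lemma 1.} {\it If $K\not\equiv0$, then $\mathcal F$ is algebraic over $\mathcal K$. In class A, moreover, all $N_i$ and $\Sigma_i$ are bounded for any valuation for which $K\asymp1$ and for which $\Pi$, $\Sigma^2$, $Y$ and all derivatives of $K$ and $Y$ are bounded.}

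\medskip\noindent\emph{Proof in class A.} The second statement implies the first, by taking valuations that are trivial on $\mathcal K$. Write $\Sigma_1=-2\Sigma_+$ and $\Sigma_{2,3}=\Sigma_+\pm\sqrt3\,\Sigma_-$, and define $S_\pm$ likewise. Put $p=N_2+N_3$ and $d=(N_2-N_3)/(2\sqrt3)$. Then
\[
K=d^2+\tfrac1{12}(N_1^2-2N_1p),\qquad S_+=2d^2+\tfrac16(N_1p-2N_1^2),\qquad S_-=d(p-N_1),
\]
\[
d'=(q+2\Sigma_+)d+\Sigma_-p,\qquad p'=(q+2\Sigma_+)p+12\Sigma_-d .
\]
The quantity $I=\Sigma_+S_++\Sigma_-S_-=\frac12K'-qK$ is bounded, and so is
\[
I'=-YI-S_+^2-S_-^2+\Sigma_+S_+'+\Sigma_-S_-' .
\]

Suppose that some $N_i$ is unbounded. Label them so that $N_2$ is the largest and $N_1$ the smallest. Since $K$ is bounded, $N_3\asymp N_2$, and so $N_1=\Pi/(N_2N_3)=O(N_2^{-2})$. Hence $d^2\approx K$, $p$ is unbounded, $S_+=O(1)$ and $S_-\asymp p$. The boundedness of $I$ and of $\Sigma^2=\Sigma_+^2+\Sigma_-^2$ gives $\Sigma_+=O(1)$ and $\Sigma_-=O(1/p)$. Then $d'$ and $S_+'$ are bounded, while $p'$ and $S_-'$ are $O(p)$. So $I'=-S_-^2+O(1)$ is unbounded, a contradiction.

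Suppose next that the $N_i$ are bounded but the shear is not. Then $\Sigma_-/\Sigma_+\to\pm i$, so the ratios $\Sigma_i/\Sigma_1$ tend to the three cube roots of unity. Write $K=\sum_aM_a$ as the sum of its six monomials in the $N_i$. They obey $M_a'=(2q+L_a)M_a$, where $L_a$ runs over $4\Sigma_i$ and $-2\Sigma_i$. By induction,
\[
K^{(j)}=\textstyle\sum_aL_a^jM_a+O(\Sigma_1^{j-1}).
\]
The six limits of $L_a/\Sigma_1$ are distinct and nonzero. Divide by $\Sigma_1^j$ for $j=1,\dots,6$. The Vandermonde determinant shows that every $M_a\to0$, which contradicts $K\asymp1$.

\medskip\noindent\emph{Proof in class B.} By (\ref{B}), $B_1^2=B_2B_3$. This is a quadratic equation for $\Sigma_+$ with leading coefficient $K(K+N_+^2)\neq0$. So $\mathcal F$ is algebraic over $\mathcal K(\tilde A)$.

Suppose that $\tilde A$ is transcendental over $\mathcal K$. Expand in Puiseux series at $\tilde A=\infty$, with coefficients algebraic over $\mathcal K$. The derivation acts as differentiation of the coefficients plus $2(q+2\Sigma_+)\tilde A\,\partial/\partial\tilde A$. If $\Sigma_+$ were bounded, $\Sigma_+'$ would be bounded too, contrary to
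\begin{equation}\label{Splus}
\Sigma_+'=-Y\Sigma_+-2K+2\tilde A .
\end{equation}
So $\Sigma_+\asymp\tilde A^r$ with $r>0$, and (\ref{Splus}) gives $4r\Sigma_+^2\approx2\tilde A$. Thus $r=\frac12$ and $\Sigma_+^2\approx\tilde A$. Now $B_1^2\approx K^2\tilde A$ and $B_2\approx-(K+\Sigma^2)\tilde A$, so $B_3\to-K^2/(K+\Sigma^2)$. This requires $\tilde h=3$ and $4K+3\Sigma^2=0$, which is impossible because $K>0$. \hfill$\blacksquare$

\medskip\noindent\textbf{Lemma 2.} {\it Suppose that $K\not\equiv0$ and that $u$ is not constant. Then $\mathcal F$ has a valuation with $v(u)=-1$ such that, for every $f\ne0$, the limit
\[
\langle f\rangle=\lim\frac{f'}{uf}
\]
exists, is real, and is an additive function of $v(f)$. With $e=\langle u\rangle$, one of the following holds.

(P1) $\Omega=o(u^2)$, $e=-1$, $K=o(u^2)$ and $\Sigma^2/u^2\to-\omega/6$.

(P2) $\Omega$ is algebraic over $\mathbb C(u)$, $\ell\ne0$, $e=\frac12(\beta-1)\neq-1$, and
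\begin{equation}\label{P2}
\frac{\Omega}{u^2}\to\frac{1+e}{\ell},\qquad \frac K{u^2}\to-\frac{\theta(1+e)}{2\ell},\qquad \frac{\Sigma^2}{u^2}\to\frac{e\theta}{2\ell}.
\end{equation}
In (P2) with $e\ne0$, $\Pi$ is bounded. In (P2) with $e=0$, $f'/f$ itself has a limit that is additive in $v(f)$, and $u'/u\to\nu/2$.

If $\Omega$ is algebraic over $\mathbb C(u)$, any of its branches at $u=\infty$ can be used. In class B this holds for any branch of $\mathcal F$.}

\medskip\noindent\emph{Proof.} Choose a transcendence basis $t_i$ of $\mathcal K$ as follows. Take $u$; then $\Omega$, if it is transcendental over $\mathbb C(u)$; then $\Pi$, if it is transcendental over $\mathbb C(u,\Omega)$. Give these elements rationally independent real values, with $v(u)=-1$ and the others positive. By Lemma 1, $\mathcal F$ embeds in the field of generalized power series in the $t_i$ with rational exponents. The embedding can extend any given branch.

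The operators $t_i\,\partial/\partial t_i$ act term by term. So if $v(f)=\sum r_iv(t_i)$ with $r_i\in\mathbb Q$, then
\begin{equation}\label{logder}
f'/f=\textstyle\sum_i(r_i+o(1))\,t_i'/t_i .
\end{equation}
Here $\Pi'/\Pi=3q$, $\Omega'/\Omega=\nu+(\beta-1)u$ and $u'/u=-Y+\ell\Omega/u$. If $\Omega=o(u^2)$, we have (P1).

Otherwise $\Omega$ is algebraic over $\mathbb C(u)$, with $\Omega\approx cu^r$ and $r\ge2$. Then $\Omega'/\Omega=(r+o(1))u'/u$. For $\ell=0$ this would give $r=1$. For $\ell\ne0$ it forces $r=2$ and $2(\ell c-1)=\beta-1$. The limits (\ref{P2}) now follow from (\ref{param})--(\ref{fried}).

If $e\neq0$ and $\Pi\ne0$ is algebraic over $\mathbb C(u)$, then $0=\langle\Pi\rangle=-e\,v(\Pi)$, so $\Pi$ is bounded. If $e=0$, then $\Omega'/\Omega=\nu$ gives $u'/u\to\nu/2$. The remaining claims follow from (\ref{logder}). \hfill$\blacksquare$

\medskip
We shall often use the following consequence:
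\begin{equation}\label{rule}
f/u\to c\quad\Longrightarrow\quad f'/u^2\to ec .
\end{equation}
Indeed, if $c\neq0$ then $\langle f\rangle=e$, and if $c=0$ then $f'=O(uf)=o(u^2)$.

We also note that \emph{if $u$ is constant, so is $\Omega$}. For $\ell\ne0$ this follows from (\ref{ueq}). For $\ell=0$, equations (\ref{trace}) and (\ref{fried}) show that $\Sigma^2+\Omega/2$ is constant. The solution is then global, and $\Omega$ is a bounded exponential on $\mathbb R$, hence constant.

\section{Bianchi class A in SCC}
\subsection{Vanishing scalar curvature}
If $K\equiv0$, then either the slices are flat, and Section III applies, or the type is IX. In type IX, $K\equiv0$ means that $N_i=y_i^2$ with $y_1+y_2+y_3\equiv0$, for a suitable choice of signs. Put $X=y_1y_2y_3\neq0$. Then $S_i=2Xy_i$ and $y_i'=(q/2+\Sigma_i)y_i$.

Differentiating once gives $\sum\Sigma_iy_i=0$. So $\Sigma_i=c\,(y_j-y_l)$ for cyclic $(i,j,l)$, with a real function $c$. Differentiating again gives
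\[
0=\textstyle\sum\Sigma_i^2y_i-2X\sum y_i^2=-X\big(9c^2+2\sum y_i^2\big),
\]
which is impossible. From now on $K\not\equiv0$.

\subsection{Constant $u$}
Now $\Omega$, $Y$, $K$ and $\Sigma^2$ are constant. If $\Pi$ is constant, then $\mathcal K=\mathbb C$. By Lemma 1 all variables are then constant, and the solution is scaling.

Otherwise $\mathcal F$ is the function field of a compact curve, and the derivation is $3q\Pi\,d/d\Pi$. At the poles of $\Pi$ all logarithmic derivatives are bounded, so the $\Sigma_i$ are bounded by (\ref{classA}). At the other points they are bounded by Lemma 1. Hence the $\Sigma_i$ are constant. It follows that the $R_i$ are constant and that each $N_i$ is a nonzero exponential in $\tau$.

If no $R_i$ vanishes, then $\mu_i^2=R_jR_l/(2R_i)$ is constant, and so is $\Pi$. If some $R_i$ vanishes, one of the $N_j$ is the sum of the other two. All three exponents then equal $q\ne0$, and $K\propto e^{2q\tau}$. Both alternatives are contradictions.

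\subsection{Non-constant $u$}
Take the valuation of Lemma 2. Whenever $N_i\ne0$, we have $\Sigma_i/u\to\frac12\langle N_i\rangle$, which is real.

\textbf{Case (P1).} If two of the $N_i$ are nonzero, all three $\Sigma_i/u$ have real limits. This contradicts $\Sigma^2/u^2\to-\omega/6<0$.

In type II only $N_1$ is nonzero, $S_1=8K$ and $K'=(2q+4\Sigma_1)K$. Both $\Sigma_2-\Sigma_3$ and
\[
J=4(\ell-\theta u)+\ell\Sigma_1
\]
solve $f'=-Yf$. If $J\not\equiv0$, then $\Sigma_2-\Sigma_3$ is a real constant multiple of $J$, and we reach the same contradiction.

If $J\equiv0$, then $\ell\ne0$, $\Sigma_1=4\theta u/\ell-4$ and $\langle K\rangle=16\theta/\ell$. Differentiating (\ref{trace}) gives
\[
2K(2q+4\Sigma_1+u+L)=YL,\qquad L=\ell/\theta-\nu-\beta u .
\]
If $L\equiv0$, the bracket vanishes, and so $16\theta/\ell=-1$. If $L\not\equiv0$, then $K$ is rational in $u$, and $K\asymp u^r$ with an integer $r\geq0$. Since $K=o(u^2)$ and $-r=\langle K\rangle\neq0$, again $16\theta/\ell=-1$. But then $2\theta+\ell=-14\theta<0$, contrary to (\ref{param}).

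\textbf{Case (P2), $e\ne0$.} All $\Sigma_i$ are $O(u)$; in type II this uses $\Sigma^2=O(u^2)$. Hence $R_i=O(u^2)$, while $K\asymp u^2$.

Suppose that $\mu_1/u$ is unbounded. Then $\mu_2$ and $\mu_3$ are $o(u)$, so $R_1=o(u^2)$ and $N_2\approx N_3\approx\mu_1$. From $-6K=R_1+2\mu_1N_1$ we get $\Pi\asymp\mu_1u^2$, although $\Pi$ is bounded. So every $\mu_i/u$ is bounded, and every $N_i/u$ has a limit. Exactly one or two of these limits are nonzero, since $K\asymp u^2$ and $\Pi=O(1)$. For each nonzero limit, $\Sigma_i/u\to e/2$.

If two are nonzero, then $\Sigma^2/u^2\to e^2/4$. If only $N_1/u$ has a nonzero limit, the limit of $S_i/u^2$ is proportional to $(2,-1,-1)$. By (\ref{classA}) and (\ref{rule}), so is $(1+e)\lim\Sigma_i/u$, and hence $\Sigma^2/u^2\to e^2/16$. Comparison with (\ref{P2}) gives $(\beta-1)\ell=4\theta$ or $16\theta$. Both contradict (\ref{ineq}).

\textbf{Case (P2), $e=0$.} Now $\Sigma_i=O(1)$ and $S_i=O(u)$ whenever $N_i\neq0$. This excludes type II, where $S_1=8K\asymp u^2$. In the other types all $S_i$ are $O(u)$, so $\mu_j\mu_l\approx-K$ for every pair. Thus $\mu_1\approx\mu_2\approx\mu_3\asymp u$ and $\Pi\asymp u^3$. Taking logarithmic derivatives gives $3q=3\nu/2$, that is, $\gamma=-\frac13$. Then $\beta=1-a_0\ell/6\ne1$, contrary to $e=0$.

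This proves part (a) of the theorem.

\section{Bianchi class B in SCC}
The solution is global and bounded, and $Y\ge2K>0$. If $u$ is constant, then $\mathcal K=\mathbb C$ and the solution is scaling by Lemma 1. So assume that $u$ is not constant. By (\ref{condB}) and (\ref{param}), either $|\beta|<1$, or else $\beta\ge1$, $\ell>0$ and $\gamma<-\frac13$.

\subsection{Two elementary cases}
Let $\beta\ge1$. By (\ref{fried}), $u>-1$, so $Y>1-q$. If $q<0$, then (\ref{Eeq}) gives $E'\le-2\min(1,|q|)E$, and $E$ is unbounded in the past. So $q\ge0$, and hence $\nu>0$. By (\ref{ueq}), $u$ either becomes and stays non-negative, or increases to $0$. In both cases (\ref{Omeq}) makes $\Omega$ grow exponentially, a contradiction. From now on $|\beta|<1$.

In type V we have $N_+=\tilde N=\Sigma_+=0$, so $K\propto e^{2q\tau}$. Boundedness gives $q=0$. Then $(\Sigma^2)'=-2Y\Sigma^2$ with $Y\geq2K$, and boundedness in the past gives $\Sigma^2=0$. Equations (\ref{trace}) and (\ref{fried}) now form a nontrivial quadratic equation for $u$ with constant coefficients. So $u$ is constant, a contradiction.

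\subsection{The poles of $u$}
Put $\chi=N_+/\tilde A^{1/2}$. By (\ref{classB}),
\[
\chi'=6\Delta/\tilde A^{1/2},\qquad \chi''+Y\chi'=12(\tilde\Sigma-\tilde N)\chi .
\]
Take any valuation from Lemma 2. The limit $s=\lim\Sigma_+/u=\frac14\langle\tilde A\rangle$ is real. If $\chi\not\equiv0$, put $\xi=\langle\chi\rangle$. Applying (\ref{rule}) to $\Sigma_+$ and to $\chi'/\chi$ gives
\begin{equation}\label{limB}
\tilde N/u^2\to-\tfrac12(1+e)s,\qquad 12(\tilde\Sigma-\tilde N)/u^2\to\xi(\xi+1+e).
\end{equation}
If $\chi\equiv0$, the first limit still holds. In that case $\tilde h<0$, because type V is excluded, and $\Sigma^2=(1-3/\tilde h)\Sigma_+^2$.

In case (P1), $\Sigma^2/u^2$ tends to $s^2+\xi^2/12$ or to $(1-3/\tilde h)s^2$. Neither is negative, so (P1) is impossible. Therefore $\Omega$ is algebraic over $\mathbb C(u)$, and every branch at $u=\infty$ is of type (P2). Put
\[
g=-e=\tfrac12(1-\beta)\in(0,1),
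\]
so that $\langle f\rangle=g\,v(f)$. By (\ref{limB}), $\tilde A=K-\tilde N=O(u^2)$.

Suppose that $\tilde A=o(u^2)$. Then $\tilde N\approx K$, so $s=\theta/\ell$. Also $N_+^2\approx3K$, so $\xi=e-2s$. The constraint in (\ref{classB}), with $\Delta=N_+\chi'/(6\chi)$, gives $\tilde\Sigma/u^2\to\xi^2/12$. Then (\ref{limB}) yields $\xi=6s$. Hence $(\beta-1)\ell=16\theta$, contrary to (\ref{ineq}).

So $\tilde A\asymp u^2$, $s=e/2$, and $\chi$ is bounded. If $\chi\not\equiv0$, then $\xi\ge0$, and (\ref{P2}) and (\ref{limB}) give
\begin{equation}\label{xi}
\xi(\xi+1-g)=-9g(1-\gamma)/\ell .
\end{equation}
This is impossible for $\ell>0$, where $\gamma<\frac13$. If $\chi\equiv0$, the limit $-g\theta/(2\ell)$ of $\Sigma^2/u^2$ must be positive. In both cases $\ell<0$.

\subsection{The scalar field}
As a function of $u$, $\Omega$ satisfies
\[
(\ell\Omega-uY)\,d\Omega/du=(\nu-2gu)\Omega .
\]
Suppose that two of its branches at infinity differ by a leading term $cu^r$. Then $r<2$. Subtracting their equations gives $(2-gr)c=0$, which is impossible. So $\Omega$ has a single branch and is rational. The equation excludes finite poles. Hence $\Omega$ is a real quadratic polynomial in $u$, with leading coefficient $(1-g)/\ell<0$.

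Since $\Omega>0$ on the solution, this polynomial has two distinct real roots. At each of them the equation gives $uY=0$. Therefore $m\ne0$ and
\[
\Omega=(1-g)uY/\ell,\qquad u'=-guY,\qquad \nu=-gm .
\]
The last relation says that $(2-g)m=3(1-\gamma)$. So $\gamma<1$ and $m>0$. Put $z=-u/m\in(0,1)$ and $b=-(1-g)\theta/\ell>0$. Then
\begin{equation}\label{zK}
z'=-gmz(1-z),\qquad Y=m(1-z),\qquad K=\tfrac12m(1-z)(1-mbz).
\end{equation}
As $\tau\to-\infty$ we have $z\to1$, and (\ref{fried}) gives $m<1$. The function $E=1+u-\omega u^2/6-\Omega$ is a polynomial in $u$. By (\ref{param}),
\begin{equation}\label{Em2}
E\big|_{u=-2}=-gm/\ell\ne0 .
\end{equation}
Because $\gamma<1$, (\ref{xi}) shows that $\chi\to0$ at $u=\infty$. Using $\tilde h=\chi^2-3\tilde N/\tilde A$, we get
\begin{equation}\label{hval}
\tilde h=-\frac{3g(1-g)}{2b-g(1-g)}\neq3 .
\end{equation}

\subsection{The metric}
The field $\mathcal F$ is now a finite extension of $\mathbb C(z)$. We examine all its branches.

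\textbf{Step 1: $\Sigma_+$ has no pole at finite $z$.} Over $z=0$ and $z=1$, logarithmic derivatives are bounded, so $\Sigma_+$ is bounded. At any other point $z_0$, use $\epsilon=\tau-\tau_0$ as a local coordinate, and suppose that $\Sigma_+$ is unbounded.

Then (\ref{Splus}) gives $\Sigma_+'\approx2\tilde A$. Together with $\tilde A'/\tilde A\approx4\Sigma_+$, this forces $\Sigma_+\approx-1/(2\epsilon)$ and $\tilde A\approx1/(4\epsilon^2)$. Let $c_0$ be the value of $q+Y=2+u$ at $z_0$. From
\[
(\tilde A-\Sigma_+^2)'=2q\tilde A+2Y\Sigma_+^2+4K\Sigma_+
\]
we get $\tilde A-\Sigma_+^2=-c_0/(2\epsilon)+o(1/\epsilon)$.

By (\ref{B}) and (\ref{hval}), $N_+\asymp1/\epsilon$ and $\Delta=O(K)$. The identity $\Delta^2=B_2$ can be written as
\[
E(\tilde A-K)=K(\tilde A-\Sigma_+^2)-K^2-\Delta^2 .
\]
Hence $E=-2c_0K\epsilon+o(K\epsilon)$. So $E$ vanishes at $z_0$, and (\ref{Em2}) shows that $c_0\ne0$. If $K$ has order $j\geq0$ at $z_0$, then $E'\approx-2(j+1)c_0K$. But (\ref{Eeq}) gives $E'\approx2c_0K$, a contradiction.

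\textbf{Step 2: the values at $z=0$.} There $K\to m/2$, $\Sigma^2\to q/2$, and (\ref{Splus}) gives $m\Sigma_++m-2\tilde A\to0$. Suppose that $\tilde A\to0$, so that $\Sigma_+\to-1$. Then $B_1^2/B_3\to m^3/24>0$, whereas $B_2\to-m^2/4<0$. This is impossible. So $\tilde A$ has a nonzero limit, and on every branch $\Sigma_+\to-q/2$ and $\tilde A\to m^2/4$.

\textbf{Step 3: the value of $b$.} Define
\[
\hat\Sigma=-\tfrac12(q-gmz),\qquad \hat A=\tfrac14m^2(1-z)^2,\qquad b_*=\tfrac12(1+g-g^2).
\]
Write $\tilde A=\hat A(1+\eta)$ and $\Sigma_+=\hat\Sigma+\delta$. The equations for $\tilde A$ and $\Sigma_+$ become
\begin{equation}\label{pert}
\delta=\frac{\eta'}{4(1+\eta)},\qquad \delta'+Y\delta-2\hat A\eta=m^2(b-b_*)\,z(1-z).
\end{equation}
At $z=0$, either $\eta\equiv0$ or $\eta\approx cz^r$ with $r>0$. In the latter case $\delta\approx-\frac14gmr\,cz^r$, and the left side of the second equation is
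\[
\tfrac14m^2(gr-2)(gr+1)\,cz^r+o(z^r).
\]

If $b\ne b_*$, it follows that $r=1$, with the same $c\ne0$ on every branch. The sum of $\delta$ over all branches then has a nonzero linear term at $z=0$. But this sum is a polynomial in $z$, by Step 1. It is $o(z)$ at infinity, because $s=e/2$ on every branch. So it is constant, a contradiction.

Hence $b=b_*$, and either $\eta\equiv0$ or $r=2/g>2$. From (\ref{param}), (\ref{fried}) and (\ref{hval}) we now obtain
\[
\ell=-\frac{(1-g)m}{g},\qquad \tilde h=-3g(1-g),\qquad E=1-(1+g)mz+\frac{b\,m^2z^2}{2(1-g)} .
\]

\textbf{Step 4: the value of $g$.} Put $\zeta=1-mb$, which is positive since $b\le5/8$ and $m<1$. Evaluated on $(\hat\Sigma,\hat A)$, the expressions (\ref{B}) are
\[
\hat B_1=-\frac{gm^2\zeta}{8}z(1-z),\qquad \hat B_2=\frac{g^3m^3\zeta}{8(1-g)}z^2(1-z),\qquad \hat B_3=\frac{3m\zeta}{2}(1-z).
\]
Therefore
\[
\hat B_1^2-\hat B_2\hat B_3=\frac{g^2m^4\zeta^2}{64}\,\frac{1-13g}{1-g}\,z^2(1-z)^2 .
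\]
The true solution satisfies $B_1^2=B_2B_3$ and differs from $(\hat\Sigma,\hat A)$ by $o(z^2)$. So $g=1/13$.

If $\eta\not\equiv0$, then $\delta\approx-m\eta/2$ and $B_2-\hat B_2\approx-\frac38qm^2\eta$. This would give $B_1^2-B_2B_3\approx\frac9{16}qm^3\zeta\,\eta\neq0$. Hence $\eta\equiv0$.

We have found
\[
\beta=\tfrac{11}{13},\qquad \ell=-12m,\qquad \theta=\tfrac{181}{26}m,\qquad \tilde h=-\tfrac{36}{169},\qquad \Omega=\tfrac1{13}mz(1-z).
\]
With (\ref{param}), these give (\ref{excpar}). The range (\ref{range}) holds exactly when $0<m<26/129$. The remaining variables are fixed by (\ref{B}), up to the common sign of $N_+$ and $\Delta$, which is a choice of orientation. So for each $m$ there is at most one solution, up to the normalizations allowed in the theorem.

\textbf{Step 5: existence.} For the fields (\ref{exc}) we have $1-z=1/F$, $\Sigma_+=\hat\Sigma$, $\tilde A=\hat A$ and $N_+^2=\hat B_3$. Put $e^P=A^{6m/13}F^{13/2}$. Then
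\[
P'=m\big(\tfrac6{13}-\tfrac z2\big),\qquad Q'=-\tfrac{6m}{13}(1-z)Q,\qquad \tilde\Sigma=\tfrac1{12}\big(P'^2+e^{2P}Q'^2\big).
\]
Substitution verifies (\ref{trace})--(\ref{ueq}) and (\ref{Splus}). The remaining field equations are the momentum constraint and the two shear equations in the $(x_2,x_3)$ plane:
\begin{eqnarray*}
P'-e^{2P}QQ'&=&-13\Sigma_+,\\
P''+YP'&=&\tfrac{6}{13}m^2F^{-2}+e^{2P}\big[Q'^2-\tfrac{36}{169}m^2Q^2F^{-2}\big],\\
Q''+(Y+2P')Q'&=&-\tfrac{114}{169}m^2QF^{-2}.
\end{eqnarray*}
They also hold by substitution, using (\ref{zK}). This completes the proof of the theorem. \hfill$\blacksquare$

\section{Conclusions}
For $\omega>0$, Berman's law is a very strong constraint. In every class A model in the range (\ref{range}), and in every non-exceptional orthogonal Bianchi model of Brans-Dicke theory, it forces the scaling behaviour $\phi\propto A^u$ and $\sigma\propto H$. These relations, often added as separate assumptions, are therefore consequences of the law. The search for such solutions reduces to the algebraic equations for equilibrium points.

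Self-creation does permit one family with a non-scaling scalar field, the type VI$_h$ solution (\ref{exc}). It begins in a Kasner-like state with $\phi\propto A^{-m}$ and tends to a vacuum plane wave with constant $\phi$, while $q=2-m$ stays fixed. As $m\to0$ we have $\omega\to\infty$ and $\lambda\to0$, so the family reaches arbitrarily weak coupling.

We have not treated tilted fluids, the exceptional type VI$^*_{-1/9}$, Kantowski-Sachs metrics, couplings outside $0<\lambda<1$, or class B models that violate (\ref{condB}). For $\omega\le0$ we have shown only that rigidity fails.

\end{document}
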